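\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\jD}{\langle D\rangle^{1/2}}
\newcommand{\lab}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Blow-up on a circle for 3d cubic NLS]{A short proof of log-log blow-up on a circle for the 3d cubic nonlinear Schr\"odinger equation}
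\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmer and Roudenko showed that an open set of axially symmetric $H^1$ data for $i\partial_tu+\Delta u+|u|^2u=0$ in $\R^3$ leads to blow-up on a circle at the log-log rate. We give a shorter proof, with explicit constants in the asymptotics. It relies on the same spectral property of the 2d ground state, but it quotes no dynamical result of the Merle--Rapha\"el theory. The outgoing radiation profile and the refined virial estimate are replaced by a localized virial identity whose flux term is a square, and by one application of Green's identity.
\end{abstract}

\maketitle

\section{Introduction}

We study the focusing cubic nonlinear Schr\"odinger equation
\begin{equation}\label{E:NLS}
i\partial_tu+\Delta u+|u|^2u=0
\end{equation}
in $\R^3$. Its scaling symmetry preserves the $\dot H^{1/2}$ norm. The Cauchy problem is locally well posed in $H^1$, the flow conserves
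$$
M[u]=\|u\|_{L^2}^2,\qquad E[u]=\tfrac12\|\nabla u\|_{L^2}^2-\tfrac14\|u\|_{L^4}^4,
$$
and $\|\nabla u(t)\|_{L^2}\to\infty$ at the end of a finite lifespan \cite{Caz}. We call a function \emph{axial} if it depends only on the cylindrical coordinates $x=(r,z)$. On such functions $\Delta=\partial_r^2+\partial_z^2+r^{-1}\partial_r$. Away from the axis, \eqref{E:NLS} is thus a perturbation of the 2d cubic equation, which is $L^2$ critical. Let $Q$ be the positive radial decaying solution of $\Delta Q-Q+Q^3=0$ in $\R^2$.

The log-log law for the $L^2$ critical equation was derived formally by Fraiman \cite{F} and by Landman--Papanicolaou--Sulem--Sulem \cite{LPSS}. Perelman \cite{P} gave the first construction, in 1d, and Merle--Rapha\"el \cite{MR-Annals,MR-GAFA,MR-Invent,MR-JAMS,MR-CMP} developed the theory for data with mass slightly above that of $Q$. Rapha\"el \cite{R} transferred this regime to a supercritical problem, obtaining blow-up on a circle for the radial 2d quintic equation. See \cite{RS,HR2} for higher dimensions. For \eqref{E:NLS}, blow-up on a circle was obtained by Holmer--Roudenko \cite{HR} in $H^1$ and by Zwiers \cite{Zw} in $H^3$.

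We give a new proof of the main theorem of \cite{HR}. Below, $f\sim g$ means $f/g\to1$, and $Q_b^\eta$ is the localized self-similar profile used in \cite{HR}, recalled in N3 of \S\ref{S:notation}.

\begin{theorem}\label{T:main}
The set $\mathcal P$ of \S\ref{S:data} is nonempty and open in $H^1_{\mathrm{axial}}(\R^3)$. If $u_0\in\mathcal P$, the solution of \eqref{E:NLS} with data $u_0$ blows up at a finite time $T$. There are parameters $\lambda(t),b(t)>0$, $\gamma(t)\in\R$, $x(t)=(r(t),z(t))$ such that, with
$$
u_{\mathrm{core}}(t,x)=\frac{e^{i\gamma(t)}}{\lambda(t)}\,Q^\eta_{b(t)}\Big(\frac{x-x(t)}{\lambda(t)}\Big),\qquad \tilde u=u-u_{\mathrm{core}},
$$
the following hold as $t\to T$.
\begin{enumerate}
\item \emph{Profile.} We have $x(t)\to x(T)$ with $r(T)>0$, $\tilde u(t)\to u^*$ in $L^2(\R^3)$, and, for some $c>0$,
$$
\|\nabla\tilde u(t)\|_{L^2}\lesssim|\log(T-t)|^{-c}\,\|\nabla u_{\mathrm{core}}(t)\|_{L^2}.
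$$
\item \emph{Rates.} With $L(t)=\log|\log(T-t)|$,
$$
\lambda(t)\sim\Big(\frac{2\pi(T-t)}{L(t)}\Big)^{1/2},\qquad b(t)\sim\frac{\pi}{L(t)},\qquad \gamma(t)\sim\frac{|\log(T-t)|\,L(t)}{2\pi}.
$$
\item \emph{Size of the remainder.} As $R\to0$,
$$
\int_{|x-x(T)|\le R}|u^*|^2\,dr\,dz\sim\frac{\pi^2\|yQ\|^2_{L^2(\R^2)}}{4(\log|\log R|)^2},
$$
and $u^*\notin L^p$ for $p>2$.
\item \emph{Regularity off the circle.} For every $R>0$, $u^*\in H^{1/2}(\{|x-x(T)|>R\})$.
\end{enumerate}
\end{theorem}

The set $\mathcal P$ contains the data treated in \cite{HR}. The proof there is a bootstrap in sixteen steps. It refers to \cite{MR-Invent,MR-JAMS,MR-CMP} for the radiation profile, the refined virial estimate, the coercivity of the Lyapunov functional, the exact rates and statement (3). Our bootstrap has six steps, and all five of these items are either avoided or proved here. Besides the local theory, the Strichartz estimates and the fractional Leibniz rule, we quote only the time-independent facts in N3 and N4. One of these is the spectral property, whose proof in \cite{FMR} is numerically assisted. It is needed in \cite{HR} and \cite{Zw} as well.

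Four changes account for the shortening.
\begin{itemize}
\item No radiation profile is introduced. We add a localized virial to a localized mass, with weights that turn the flux into a negative square (Step 3). A lower bound for the flux then comes from pairing the equation with a solution of a linear ODE (Step 4).
\item Our working profile is cut off exactly at the turning point $|y|=2/b$. The losses are then powers of $b$, so the exact constants come out of a single pass.
\item A Galilean parameter makes it unnecessary to track the momentum.
\item The estimate near the axis uses only a Lebesgue norm from the 2d region. This removes the Hankel transform, the pseudodifferential calculus and the local smoothing estimate (Step 6).
\end{itemize}

Several ideas are borrowed. The modulated self-similar profile, the local virial inequality, the use of the escaping mass in a Lyapunov functional, and the way this functional bounds the error pointwise in time are due to Merle--Rapha\"el. So is the mass flux argument behind (3). The reduction of dimension is Rapha\"el's, and the passage from a shell to the axis in two stages follows \cite{HR}. Localized virial identities go back to Ogawa--Tsutsumi \cite{OT}, and degenerate weights are also central in recent work of Zhang \cite{Zh}. A Galilean parameter is used, for example, in \cite{RS2}. The short time intervals in Lemma \ref{L:Str} come from \cite{BGT,KT}. Kwak--Kwon \cite{KK} recently derived one side of the log-log law, in averaged form, for all radial $L^2$ critical blow-up solutions in dimensions at least two. Like Step 4, their argument is essentially linear.

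Sections \ref{S:GN}--\ref{S:data} contain the preliminaries. The bootstrap is set up in \S\ref{S:outline} and carried out in \S\ref{S:1}--\ref{S:6}. The theorem is deduced in \S\ref{S:rate}--\ref{S:rem}.

\section{A weighted Gagliardo--Nirenberg inequality for axial functions}\label{S:GN}

\begin{lemma}\label{L:GN}
Let $f\in H^1(\R^3)$ be axial, and let $0\le\zeta\le1$ be axial and Lipschitz. Then
$$
\int_{\R^3}\zeta^2|f|^4\lesssim\big(\|f\|_{L^2}^2+\|f\|_{L^3(r<1/4)}^2\big)\int_{\R^3}\big(\zeta^2|\nabla f|^2+|\nabla\zeta|^2|f|^2+|f|^2\big).
$$
\end{lemma}

\begin{proof}
The region $r<1/4$ contributes at most $\|f\|^2_{L^3(r<1/4)}\|\zeta f\|_{L^6}^2$, and we apply Sobolev's inequality. On the half-plane $r>1/4$, apply the 2d embedding $W^{1,1}\subset L^2$ to $r^{1/2}\zeta|f|^2$. Then use $r^{1/2}\lesssim r$ and Cauchy--Schwarz.
\end{proof}

\section{Notation and profiles}\label{S:notation}

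\lab{N1} The rescaled variable is $y\in\R^2$, and $\rho=|y|$. For functions of $y$ we write $f=f_1+if_2$, $(f,g)=\Re\int f\bar g\,dy$, $\|f\|^2=(f,f)$, and $E_2$ for the 2d energy. The operator $\Lambda=1+y\cdot\nabla$ is antisymmetric. We set $\kappa=\frac14\|yQ\|^2$. We fix a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Constants $c,C$, including those in exponents, may change from line to line. We write $f\approx g$ for $f\lesssim g\lesssim f$, and $O(b^\infty)$ for a quantity that is $O(b^N)$ for every $N$.

\lab{N2} For small $b>0$ let
$$
R_b=\frac2b,\qquad \Gamma=\Gamma(b)=e^{-\pi/b},\qquad V=1-\frac{b^2\rho^2}4,\qquad \theta(\rho)=\int_0^\rho\sqrt{V_+}\,.
$$
Then $e^{-\theta(R_b)}=\Gamma^{1/2}$, and by concavity $\pi\rho/4\le\theta\le\rho$ on $[0,R_b]$. Put
$$
\cL_b=\Delta-1+ib\Lambda,\qquad \cN_b(f)=\cL_bf+|f|^2f.
$$
The operator $\cL_b$ is symmetric, and
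\begin{equation}\label{E:gauge}
\cL_b\big(e^{-ib\rho^2/4}f\big)=e^{-ib\rho^2/4}(\Delta-V)f.
\end{equation}

\lab{N3} Fix a small $\eta\in(0,\frac1{10}]$. By \cite[Prop.~8]{MR-Invent}, for small $b$ there is exactly one radial solution $Q_b^\eta$ of $\cN_b(Q_b^\eta)=0$ in the disc $\rho<\sqrt{1-\eta}\,R_b$ that vanishes on the boundary, has $e^{ib\rho^2/4}Q^\eta_b>0$ inside, and has $Q^\eta_b(0)$ in a fixed small neighborhood of $Q(0)$. We extend it by zero. It serves only to state Theorem \ref{T:main} in the form given in \cite{HR}.

\lab{N4} Let $\Pi(f)$ be the sum of the squares of
$$
(f_1,Q),\quad(f_1,\Lambda Q),\quad(f_1,y_kQ),\quad(f_2,\Lambda Q),\quad(f_2,\Lambda^2Q),\quad(f_2,\partial_kQ)\qquad(k=1,2).
$$
There is $c_0\in(0,1)$ such that, for all $f\in H^1(\R^2)$,
\begin{align}
\|\nabla f\|^2+\int Q\,(y\cdot\nabla Q)(3f_1^2+f_2^2)&\ge c_0\Big(\|\nabla f\|^2+\int|f|^2e^{-\rho}\Big)-C\,\Pi(f),\label{E:spec}\\
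\|f\|_{H^1}^2-\int Q^2(3f_1^2+f_2^2)&\ge c_0\|f\|_{H^1}^2-C\,\Pi(f).\label{E:wein}
\end{align}
For $\Pi(f)=0$, \eqref{E:spec} is the spectral property \cite{FMR} (see also \cite{YRZ}), and \eqref{E:wein} is the usual coercivity of $L_+=-\Delta+1-3Q^2$ and $L_-=-\Delta+1-Q^2$. We recall why the latter holds with these conditions. By \cite{W,Kw}, $L_+\ge0$ on $Q^\perp$, $L_-\ge0$, $\ker L_+=\operatorname{span}\{\partial_kQ\}$ and $\ker L_-=\R Q$. Since $L_+\Lambda Q=-2Q$, the form is nonnegative when $f_1\perp Q$, and it vanishes only for $f_1\in\operatorname{span}\{\Lambda Q,\partial_kQ\}$, $f_2\in\R Q$. The other conditions exclude these directions, and compactness of the potential gives coercivity. In both inequalities, the general case follows by subtracting from $f$ a combination of fixed test functions with coefficients $O(\Pi(f)^{1/2})$.

\lab{N5} Fix $K=8/c_0$. Let $h(\tau)$ equal $1$ for $\tau\le K$ and $0$ for $\tau\ge K+1$, with $-h'$ a constant multiple of $\exp\big(-1/((\tau-K)(K+1-\tau))\big)$ in between. Set
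$$
\omega=-\tau h',\qquad m=\min(1-h,\omega),\qquad k(\tau)=\frac\sigma2\int_\tau^\infty\tau'\omega(\tau')\,d\tau',
$$
where $\sigma$ is chosen so that $k(0)=1$. Then $\sigma\le2/K^2$ and $k\ge\frac\sigma2\tau^2h$. These four weights are always evaluated at $\tau=b\rho$. \emph{The annulus} is the set $K\le b\rho\le K+1$.

\medskip
The next lemma contains all the ODE analysis that we need.

\begin{lemma}\label{L:phi}
Let $\varphi$ be the radial solution of $\Delta\varphi=V\varphi$ with $\varphi(0)=1$. On $[0,R_b]$,
$$
0\le\varphi'\le\varphi,\qquad\langle\rho\rangle^{-1}e^\theta\lesssim\varphi\lesssim\langle\rho\rangle e^\theta,\qquad|\partial_{b^2}\log\varphi|\le\rho^4 .
$$
On $[0,(K+1)/b]$ we have $|\varphi|+|\varphi'|+|\partial_b\varphi|\le b^{-C}e^\theta$.
\end{lemma}

\begin{proof}
On $(0,R_b]$, $\varphi$ and $\varphi'$ are positive because $V\ge0$. Hence $(\varphi'+\sqrt V\varphi)'\le\sqrt V(\varphi'+\sqrt V\varphi)$, which gives $\varphi'\le e^\theta$ and the upper bound.

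The function $q=\varphi'/\varphi$ solves $q'=V-q^2-q/\rho$, so $q\le1$. We claim that $q>\sqrt V-1/\rho$. At a first point of equality we would have $\sqrt V>1/\rho$, and so $q'=\sqrt V/\rho>\rho^{-2}\ge(\sqrt V-1/\rho)'$, which is impossible. Integrating from $\rho=1$ gives the lower bound.

Next, $\big(\rho\varphi^2(\partial_{b^2}\log\varphi)'\big)'=-\rho^3\varphi^2/4$. As $\varphi$ increases, $|(\partial_{b^2}\log\varphi)'|\le\rho^3$.

Finally, let $f$ be any solution of the ODE. On $[R_b,R_b+1]$ the coefficients are bounded. Beyond $R_b+1$ we have $V\le-b$, and $f^2+f'^2/|V|$ is nonincreasing. So the propagator of the ODE is $O(b^{-C})$ on $[R_b,(K+1)/b]$. This bounds $\varphi$ and $\varphi'$ there, and Duhamel's formula bounds $\partial_b\varphi$.
\end{proof}

\begin{lemma}\label{L:profile}
For small $b>0$ there is a smooth radial $P_b\ge0$, supported in $\rho\le R_b$ and $C^1$ in $b$, such that $Q_b=e^{-ib\rho^2/4}P_b$ and $\Psi_b=\cN_b(Q_b)$ have the following properties.
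\lab{QP1} $Q_b-Q$, $\partial_bQ_b+\frac i4\rho^2Q$, $\partial_bP_b$ and each of their $y$-derivatives are $O(be^{-\rho/4})$.
\lab{QP2} $P_b\lesssim b^{-1}e^{-\theta}$. The error $\Psi_b$ is supported in $R_b-1\le\rho\le R_b$, where $\Psi_b$, $Q_b$ and their gradients are $O(\Gamma^{1/2})$. Moreover $E_2(Q_b)=O(b^{-C}\Gamma)$.
\lab{QP3} $\frac d{db}\|Q_b\|^2=2\kappa b+o(b)$.
\lab{QP4} $\|Q_b-Q_b^\eta\|_{H^1}\lesssim\Gamma^{1/8}$.
\end{lemma}

\begin{proof}
Let $\cX_c$ be the space of continuous radial functions with norm $\sup e^{c\rho}|f|$. The Dirichlet problem for $-\Delta+V$ in the disc $\rho<R_b$ is solved by
$$
Gf(\rho)=\varphi(\rho)\int_\rho^{R_b}\frac1{t\varphi(t)^2}\int_0^t\tau\varphi(\tau)f(\tau)\,d\tau\,dt .
$$
Let $\|f\|_{\cX_{3/2}}\le1$. By Lemma \ref{L:phi}, $t^{-1}\int_0^t\tau\varphi|f|\lesssim\langle t\rangle^{-1}$ and $\varphi(\rho)/\varphi(t)^2\lesssim\langle t\rangle e^{-\theta(t)}$ for $\rho\le t$. Therefore
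\begin{equation}\label{E:G}
|Gf|+|(Gf)'|\lesssim e^{-\theta(\rho)}+\int_\rho^{R_b}e^{-\theta}\lesssim e^{-\pi\rho/4}.
\end{equation}

Put $\chi_b=\chi(\rho-R_b+2)$ and $G_b=\chi_bG$. Differentiating $G_bf$ in $b^2$ has two effects. It inserts a factor $O(t^4)$ in the integral, and it produces terms of size $b^{-3}\Gamma^{1/2}=o(e^{-R_b/2})$ from $R_b$. Since $\pi/4>1/2$, dominated convergence shows that $G_b:\cX_{3/2}\to\cX_{1/2}$ is $C^1$ in $b^2$ up to $b=0$, with $G_0=(1-\Delta)^{-1}$.

At $b=0$ the equation $P=G_b(|P|^3)$ is solved by $Q$. Its linearization $1-3G_0Q^2$ is invertible on $\cX_{1/2}$, because it is a compact perturbation of the identity and $L_+$ has no radial kernel. The implicit function theorem gives a solution $P_b\ge0$ that is $C^1$ in $b^2$ with values in $\cX_{1/2}$.

Write $P_b=\chi_bW$ with $W=G(P_b^3)$. Then $\Delta W=VW-\chi_b^3W^3$. This equation and its $b^2$-derivative bound all $y$-derivatives of $P_b$ and $\partial_{b^2}P_b$ by $Ce^{-\rho/3}$, and QP1 follows. By \eqref{E:gauge},
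$$
e^{ib\rho^2/4}\Psi_b=(1-\chi_b)P_b^3+2\nabla\chi_b\cdot\nabla W+W\Delta\chi_b .
$$
Together with \eqref{E:G} and the scaling identity $2E_2(Q_b)=-(\Psi_b,\Lambda Q_b)$, this gives QP2.

The function $P'=\partial_{b^2}P_b|_{b=0}$ solves $L_+P'=\rho^2Q/4$. Hence $2(Q,P')=-(L_+\Lambda Q,P')=-\frac14(\Lambda Q,\rho^2Q)=\kappa$, which proves QP3.

For QP4, let $G^\eta$ be the Dirichlet solution operator for the radius $R'=\sqrt{1-\eta}\,R_b$, extended by zero. As in \eqref{E:G}, $(G^\eta-G_b)f$ and its derivative are
$$
O\big(e^{-\pi\max(\rho,R')/4}\big)=O\big(\Gamma^{1/8}e^{-\rho/2}\big).
$$
So $P=G^\eta(|P|^3)$ has a solution within $O(\Gamma^{1/8})$ of $P_b$ in $\cX_{1/2}$, and hence also in $H^1$. It is positive in the disc. By the uniqueness in N3, it equals $e^{ib\rho^2/4}Q_b^\eta$.
\end{proof}

\section{The set $\mathcal P$}\label{S:data}

Given $\lambda,b>0$, $\gamma\in\R$, $\beta\in\R^2$ and a center $x_*=(r_*,z_*)$, we write an axial function as
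\begin{equation}\label{E:dec}
u(x)=\frac{e^{i\gamma+i\beta\cdot y}}\lambda\,v(y),\qquad v=Q_b+\e,\qquad y=\frac{x-x_*}\lambda .
\end{equation}
Here $v$ and $\e$ live on the half-plane where $\mu=r/r_*=1+\lambda y_1/r_*$ is positive. We set
$$
\|\e\|_\mu^2=\int|\e|^2\mu,\qquad\cE=\int|\nabla\e|^2\mu+\int_{\rho<1}|\e|^2+|\beta|^2 .
$$
Fix a small $\alpha>0$ and a smooth cutoff $\psi_0(r)$ that equals $1$ for $r\le\frac34$ and $0$ for $r\ge\frac78$. We say that $u_0\in\mathcal P$ if $u_0$ admits a representation \eqref{E:dec} with $\beta=0$ such that:

\lab{ID1} $b<\alpha$, $|r_*-1|<\alpha$ and $\|\e\|_\mu<\alpha$.
\lab{ID2} $\cE<\Gamma^{1/5}$.
\lab{ID3} $\lambda(1+|E[u_0]|^{1/2})<\Gamma^3$.
\lab{ID4} $\|\psi_0u_0\|_{H^{1/2}(\R^3)}<\alpha$.

\begin{lemma}
The set $\mathcal P$ is open and nonempty.
\end{lemma}

\begin{proof}
For fixed parameters the conditions are open in $u_0$, so $\mathcal P$ is a union of open sets. Now take $\e=\tau Q_b$ and $r_*=1$. By parity, $E[u_0]=2\pi\lambda^{-2}E_2((1+\tau)Q_b)$. The $\tau$-derivative of $E_2((1+\tau)Q_b)$ at $0$ tends to $-\|Q\|^2$ as $b\to0$. By QP2, some $\tau=O(b^{-C}\Gamma)$ therefore gives $E[u_0]=0$. Choose $b$ small and then $\lambda<\Gamma^3$.
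\end{proof}

By QP4, conditions IDA 1--8 of \cite[\S4]{HR} imply ID1--4 when the constant $\alpha^*$ there is small. The further truncation of $Q_b^\eta$ made in \cite{HR} changes it by only $O(\Gamma^{1/8})$ in $H^1$.

\section{Outline of the bootstrap}\label{S:outline}

Let $u_0\in\mathcal P$ have lifespan $T\le\infty$. We use \eqref{E:dec} with $x_*=x(t)$, and fix the seven parameters by the conditions
\begin{equation}\label{E:orth}
(\e,iZ)=0\quad\text{for}\quad Z\in\{\Lambda Q_b,\ \Lambda^2Q_b,\ i\Lambda Q_b,\ iy_kQ_b,\ \partial_kQ_b\}.
\end{equation}
At $b=0$, the inner products of $\rho^2Q$, $Q$, $i\Lambda Q$, $i\partial_kQ$, $y_kQ$ with these functions $Z$ form a triangular matrix. Its diagonal entries are
\begin{equation}\label{E:matrix}
-4\kappa,\qquad-\|\Lambda Q\|^2,\qquad\|\Lambda Q\|^2,\qquad-\tfrac12\|Q\|^2,\qquad-\tfrac12\|Q\|^2 .
\end{equation}
Up to nonzero factors and an error $O(b+\cE^{1/2})$, this is the Jacobian of \eqref{E:orth} in the variables $(b,\gamma,\log\lambda,x_*/\lambda,\beta)$. By the implicit function theorem, we can achieve \eqref{E:orth} at $t=0$ by moving these variables by $O(\cE^{1/2})=O(b^\infty)$. Then ID1--3 persist up to constant factors. The parameters continue as $C^1$ functions of $t$, since $u\in C^1_tH^{-1}$. We use the rescaled time $s=\int_0^t\lambda^{-2}$.

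Put $\delta=\alpha^{1/4}$. Let $[0,t_1)$ be the largest interval on which this decomposition exists and satisfies the bootstrap inputs:

\lab{BSI 1} $0<b\le\delta$, $|r(t)-1|\le\delta$ and $\|\e\|_\mu\le\delta$.
\lab{BSI 2} $\cE\le\Gamma^{1/10}$.
\lab{BSI 3} $\lambda(1+|E[u_0]|^{1/2})\le\Gamma^2$.
\lab{BSI 4} $\|u\|_{L^3(r<1/4)}\le\delta$.

\smallskip
The outputs \textbf{BSO 1--4} are the same statements with the upper bounds halved. We prove them on $[0,t_1)$ for small $\alpha$, with constants independent of $\alpha$ and $u_0$.

Step 1 estimates the derivatives of the parameters and gives BSO 3. Steps 2--4 prove three differential inequalities. Step 5 combines them into a Lyapunov functional, which gives BSO 1, BSO 2 and a space-time bound for $\nabla u$ outside the core. Step 6 turns this bound into BSO 4.

It then follows that $t_1=T$. Indeed, suppose $t_1<T$. Then $\lambda\approx\|\nabla u\|_{L^2}^{-1}$ is bounded below on $[0,t_1)$, and so is $b$ by BSI 3. By Step 1 the parameters have limits at $t_1$, and the outputs allow us to continue past $t_1$.

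Two consequences of the inputs will be used repeatedly. By the Poincar\'e and Sobolev inequalities,
\begin{equation}\label{E:local}
\|\e\|_{L^4(\rho<R)}\lesssim R^C\cE^{1/2},\qquad1\le R\le\frac1{2\lambda}.
\end{equation}
In particular, an integral of $|\e|^p$, $p\le4$, against an exponentially decaying weight supported in such a disc is $O(\cE^{p/2})$. Also, Lemma \ref{L:GN} applied to $\lambda^{-1}\e(y)$, with BSI 1 and BSI 4, gives
\begin{equation}\label{E:quartic}
\int\zeta^2|\e|^4\mu\lesssim\delta^2\Big(\int\big(\zeta^2|\nabla\e|^2+|\nabla\zeta|^2|\e|^2\big)\mu+\lambda^2\Big).
\end{equation}

We keep track of two kinds of error. We write $f\simeq g$ if $f-g=o(\cE)+O(b^{-C}\Gamma)$, where $o(\cdot)$ refers to $\alpha\to0$. For instance, $b^{-C}(\Gamma\cE)^{1/2}\simeq0$. We write $\err$ for any quantity of size $O(b^\infty)(\cE+\Gamma)$. For instance, $b^{-C}\cE^{3/2}$ and $b^{-C}\lambda$ are $\err$.

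\section{Bootstrap Step 1. The modulation equations}\label{S:1}

Substituting \eqref{E:dec} into \eqref{E:NLS} gives
\begin{equation}\label{E:v}
iv_s+\cN_b(v)=\sM v-\frac\lambda r(\partial_1+i\beta_1)v,\qquad\sM=ia\Lambda+iX\cdot\nabla+g+B\cdot y,
\end{equation}
where
$$
a=\frac{\lambda_s}\lambda+b,\qquad X=\frac{x_s}\lambda-2\beta,\qquad g=\gamma_s-1+|\beta|^2-\beta\cdot\frac{x_s}\lambda,\qquad B=\beta_s-\frac{\lambda_s}\lambda\beta .
$$
The operator $\sM$ is symmetric. We use \eqref{E:v} only for $\rho\le(K+1)/b$, where its last term is $O(\lambda)$ in $L^2$. Let $\Mod=|b_s|+|a|+|X|+|g|+|B|$.

Pair \eqref{E:v} with a function $Z$ from \eqref{E:orth}. Differentiating $(\e,iZ)=0$ gives $(i\e_s,Z)=b_s(\e,i\partial_bZ)$, so
\begin{equation}\label{E:mod}
(ib_s\partial_bQ_b-\sM Q_b,Z)+(\cN_b(v),Z)=(\e,\sM Z-ib_s\partial_bZ)+O(\lambda).
\end{equation}
By QP1, the first term is the matrix of \S\ref{S:outline} applied to $(b_s/4,-g,-a,-X,-B)$, up to $O(b\,\Mod)$. The right side is $O(\cE^{1/2}\Mod+\lambda)$. The real-linear derivative $\cN_b'(Q_b)$ is symmetric, so
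$$
(\cN_b(v),Z)=(\e,\cN_b'(Q_b)Z)+O(\cE+\Gamma^{1/2}).
$$
At $b=0$ we have $\cN_0'(Q)(iy_kQ)=2i\partial_kQ$ and $\cN_0'(Q)\partial_kQ=0$. Thus, by \eqref{E:orth}, the linear term is $O(b\cE^{1/2})$ in the equations for $X$ and $B$. Using \eqref{E:matrix} we obtain
\begin{equation}\label{E:modest}
\Mod\lesssim\cE^{1/2}+\Gamma^{1/2}=O(b^\infty),\qquad|X|+|B|\lesssim b\cE^{1/2}+\Gamma^{1/2}.
\end{equation}

It follows that $\lambda\Gamma^{-2}$ decreases, and ID3 gives BSO 3. It also follows that
\begin{equation}\label{E:lam}
\Big(\frac\lambda b\Big)_s=-\lambda\,(1+O(b^\infty)),\qquad\Big(\frac{\lambda^2}b\Big)_t=-2+O(b^\infty).
\end{equation}
Since $|x_s|\le\lambda$, we deduce for $t<t'<t_1$ that
\begin{equation}\label{E:drift}
|x(t')-x(t)|\le\int_t^{t'}\frac{dt''}{\lambda(t'')}\lesssim\frac{\lambda(t)}{b(t)}\le\alpha^2,\qquad t_1\lesssim\frac{\lambda(0)^2}{b(0)}\le\alpha^2 .
\end{equation}

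\section{Bootstrap Step 2. The energy and the local virial inequality}\label{S:2}

Let $n=|v|^2$ and $j=\Im(\bar v\nabla v)$. Energy conservation and BSI 3 give
\begin{equation}\label{E:energy}
\int\Big(|\nabla v|^2-\tfrac12|v|^4+2\beta\cdot j+|\beta|^2n\Big)\mu=\frac{\lambda^2E[u_0]}{\pi r(t)}=O(\Gamma^4).
\end{equation}
Expand $v=Q_b+\e$. In terms containing $Q_b$ we may replace $\mu$ by $1$ at a cost $O(\lambda)$. The term $\int|\e|^4\mu$ is $\simeq0$ by \eqref{E:quartic} with $\zeta=1$. Since $(\e,i\nabla Q_b)=0$, we have $\int j\mu=O(\delta\cE^{1/2}+\lambda)$. Also $\int n\mu=\|Q\|^2+O(\delta)$, and $E_2(Q_b)\simeq0$. The remaining term linear in $\e$ is
$$
-2(\e,\Delta Q_b+|Q_b|^2Q_b)=-2(\e,Q_b-ib\Lambda Q_b+\Psi_b)\simeq-2(\e,Q_b).
$$
Hence
\begin{equation}\label{E:eQ}
2(\e,Q_b)\simeq\int|\nabla\e|^2\mu+|\beta|^2\|Q\|^2-\int_{\rho<R_b}Q^2(3\e_1^2+\e_2^2).
\end{equation}
In particular $(\e,Q_b)=O(\cE+b^{-C}\Gamma)$. Let $\hat\e$ be the product of $\e$ with a cutoff that equals $1$ for $\rho\le R_b$ and is supported in $\rho\le1/(2\lambda)$. The last bound, \eqref{E:orth} and QP1 show that
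\begin{equation}\label{E:Pi}
\Pi(\hat\e)\simeq0 .
\end{equation}

Now take $Z=\Lambda Q_b$ in \eqref{E:mod}. Antisymmetry and parity give $(\sM Q_b,\Lambda Q_b)=0$. In $(\e,\sM\Lambda Q_b)$ the terms with $a$ and $g$ vanish by \eqref{E:orth}, and the others are $\simeq0$ by \eqref{E:modest}. Thus
$$
(\kappa+o(1))\,b_s\simeq(\cN_b(v),\Lambda Q_b).
$$
The scaling of $\Delta f+|f|^2f$ gives the identity
$$
\cN_b'(Q_b)\Lambda Q_b=2(Q_b-ib\Lambda Q_b)+(\Lambda+2)\Psi_b .
$$
By QP2, \eqref{E:orth} and then \eqref{E:eQ},
\begin{align*}
(\cN_b(v),\Lambda Q_b)&\simeq2(\e,Q_b)+\int_{\rho<R_b}Q\Lambda Q\,(3\e_1^2+\e_2^2)\\
&\simeq\int|\nabla\e|^2\mu+|\beta|^2\|Q\|^2+\int Q\,(y\cdot\nabla Q)(3\hat\e_1^2+\hat\e_2^2).
\end{align*}
Choose $\hat\e=\chi(\lambda^{1/2}\rho)\e$. Then $\|\nabla\hat\e\|\le(1+C\lambda^{1/2})\|\nabla\e\|_\mu+C\lambda^{1/2}$. So \eqref{E:spec} and \eqref{E:Pi} yield
\begin{equation}\label{E:virial}
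b_s\ge c\,\cE-b^{-C}\Gamma .
\end{equation}

\section{Bootstrap Step 3. A flux inequality}\label{S:3}

Let $\nu(b)=\frac b2\|yP_b\|^2$, and define
$$
\cI=\int kn-\|Q\|^2+\sigma b\int h\,y\cdot j+\sigma\int_0^b\nu,
$$
$$
\cD=\int(1-h)|\nabla v|^2\mu+|\beta|^2,\qquad\cF=\int mn .
$$
Note that $v=\e$ wherever $h\neq1$. In this step we prove
\begin{equation}\label{E:flux}
\cI_s\le-cb\,(\cD+\cF)+\err .
\end{equation}

The orthogonality conditions give
\begin{equation}\label{E:moments}
\Big|\int hj\Big|+\Big|\int hyn\Big|+\Big|\int h\,y\cdot j+\nu(b)\Big|\le b^{-C}\cE .
\end{equation}
Indeed, the terms without $\e$ vanish, and the linear terms are $-2(\e,i\nabla Q_b)$, $2(\e,yQ_b)$ and $-2(\e,i\Lambda Q_b)$.

We apply the local mass and virial identities to \eqref{E:v}. As usual, they hold for $H^1$ solutions by approximation. The last term of \eqref{E:v} contributes $\err$. Apart from the two terms with $X$ and $B$ displayed below, each term containing $a$, $X$ or $b_s$ involves a derivative of a weight. Such a term is an integral over the annulus of size $b^{-C}\Mod\,\cE=\err$. Since $\nabla k=-\frac12\sigma b^2\omega y$ and $y\cdot\nabla h=-\omega$, we get
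\begin{align*}
\frac d{ds}\int kn&=\int\nabla k\cdot(2j+byn)+\err=-\sigma b\int\omega\Big(b\,y\cdot j+\frac{b^2\rho^2}2n\Big)+\err,\\
\frac d{ds}\int h\,y\cdot j&=2\int h|\nabla v|^2-\int\Big(h-\frac\omega2\Big)|v|^4-\int\omega\big(2|\partial_\rho v|^2+b\,y\cdot j\big)\\
&\qquad-\frac12\int n\,\Delta(2h-\omega)-X\cdot\int hj-B\cdot\int hyn+\err .
\end{align*}
By \eqref{E:moments}, the terms with $X$ and $B$ are $\err$. So is the term $\sigma b_s(\int h\,y\cdot j+\nu)$ in $\cI_s$. The weight $k$ was chosen so that the flux terms combine:
$$
2|\partial_\rho v|^2+2b\,y\cdot j+\frac{b^2\rho^2}2n=2\Big|\partial_\rho v+\frac{ib\rho}2v\Big|^2 .
$$
Subtracting twice the identity \eqref{E:energy}, we arrive at
\begin{equation}\label{E:Is}
\begin{aligned}
\frac{\cI_s}{\sigma b}={}&-2\int(1-h)|\nabla v|^2\mu-2\int\omega\Big|\partial_\rho v+\frac{ib\rho}2v\Big|^2-2|\beta|^2\int n\mu\\
&-4\beta\cdot\int j\mu+\int\Big(1-h+\frac\omega2\Big)|v|^4\mu-\frac12\int n\,\Delta(2h-\omega)+\err .
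\end{aligned}
\end{equation}
On the annulus $b\rho/2\ge1$, so $|v|\le|\partial_\rho v|+|\partial_\rho v+\frac{ib\rho}2v|$. The first line of \eqref{E:Is} is therefore at most $-c(\cD+\cF)$. It remains to absorb the three integrals on the second line.

For the first, split $j=hj+(1-h)j$. By \eqref{E:moments} and BSI 1, $|\beta\cdot\int j\mu|\le\delta\cD+\err$.

For the second, the annulus contributes $O(b^{-C}\cE^2)=\err$ by \eqref{E:local}. Outside the annulus we use \eqref{E:quartic} with $\zeta=1-\chi(3(b\rho-K))$. Since $\zeta^2\lesssim1-h$ and $|\nabla\zeta|^2\lesssim m$, we get the bound $C\delta^2(\cD+\cF)+\err$.

For the third, let $d$ be the distance from $\tau=b\rho$ to $\{K,K+1\}$. The formula for $h'$ gives $|h''|+|h'''|\lesssim d^{-4}|h'|$ and $m\gtrsim d^2|h'|$ on the annulus. Thus
$$
|\Delta(2h-\omega)|\lesssim b^2d^{-4}|h'|\lesssim b^2d^{-6}m .
$$
This is $O(bm)$ where $d\ge b^{1/6}$. Where $d<b^{1/6}$ it is $O(b^\infty)$, because $h'$ vanishes to infinite order at $K$ and $K+1$. So the third integral is $O(b\cF)+\err$, and \eqref{E:flux} is proved.

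\section{Bootstrap Step 4. A lower bound for the flux}\label{S:4}

With $\varphi$ from Lemma \ref{L:phi}, put
$$
\Phi=\chi(3(b\rho-K))\,e^{-ib\rho^2/4}\varphi,\qquad\cW=(v,i\Phi)=(\e,i\Phi).
$$
We claim that
\begin{equation}\label{E:tunnel}
\Gamma\,\cW_s\ge c\,\Gamma-b^{-C}\cF+\err,\qquad\Gamma|\cW|\le b^{-C}(\Gamma\cE)^{1/2}.
\end{equation}
By Lemma \ref{L:phi}, $|\Phi|+|\nabla\Phi|+|\partial_b\Phi|\le b^{-C}e^\theta\le b^{-C}\Gamma^{-1/2}$. This gives the second bound. For the first, \eqref{E:v} yields
$$
\cW_s=(|v|^2v,\Phi)+(v,\cL_b\Phi)-(v,\sM\Phi-ib_s\partial_b\Phi)+O(\lambda b^{-C}\Gamma^{-1/2}).
$$
By QP2, the product $P_be^\theta$ is $O(b^{-1})$. Using \eqref{E:local}, the first term is thus
$$
\int P_b^3\varphi+O\Big(\int(P_b^2|\e|+|\e|^3)|\Phi|\Big)\ge c-b^{-C}\big(\cE^{1/2}+\Gamma^{-1/2}\cE^{3/2}\big),
$$
since $\varphi\ge1$ on the support of $P_b$. In the same way, the third term is at most $b^{-C}\Mod\,(1+\Gamma^{-1/2}\cE^{1/2})$ in absolute value. After multiplication by $\Gamma$, all these errors are $\err$.

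By \eqref{E:gauge}, $\cL_b\Phi$ is supported in the middle third of the annulus, where $m\gtrsim1$. Hence
$$
\Gamma|(v,\cL_b\Phi)|\le b^{-C}(\Gamma\cF)^{1/2}\le\tfrac c2\Gamma+b^{-C'}\cF,
$$
and \eqref{E:tunnel} follows.

\section{Bootstrap Step 5. The Lyapunov functional}\label{S:5}

Fix an exponent $C_1\ge1$ that is valid in \eqref{E:virial} and in the first inequality of \eqref{E:tunnel}. Let $N=2C_1+3$ and
$$
\cJ=\cI-b^{C_1+2}\,\Gamma\,\cW-b^{N+1}.
$$
Differentiating the coefficient of $\cW$ produces only $\err$. By \eqref{E:flux}, \eqref{E:tunnel} and \eqref{E:virial},
$$
\cJ_s\le-cb(\cD+\cF)+\big(b^2\cF-cb^{C_1+2}\Gamma\big)+\big(Cb^{C_1+3}\Gamma-cb^N\cE\big)+\err .
$$
For small $\alpha$, the positive terms and $\err$ are absorbed, so
\begin{equation}\label{E:Lyap}
\cJ_s\le-c\big(b\,\cD+b^{C_1+2}\Gamma\big).
\end{equation}

The value of $\cJ$ at $\e=0$ is
$$
f(b)=\|Q_b\|^2-\|Q\|^2-\sigma b\nu(b)+\sigma\int_0^b\nu-b^{N+1}.
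$$
By QP1 and QP3, $f(0)=0$ and $f'(b)=2\kappa(1-\sigma)b+o(b)$. We claim that
\begin{equation}\label{E:coer}
c\,\cE-b^{-C}\Gamma\le\cJ-f(b)\le b^{-C}(\cE+\Gamma).
\end{equation}
To see this, let $\cG=\int|\nabla\e|^2\mu+\int k|\e|^2$. By \eqref{E:orth}, \eqref{E:tunnel} and \eqref{E:eQ},
\begin{align*}
\cJ-f(b)&\simeq2(\e,Q_b)+\int k|\e|^2+\sigma b\int h\,y\cdot\Im(\bar\e\nabla\e)\\
&\simeq\cG+|\beta|^2\|Q\|^2-\int Q^2(3\hat\e_1^2+\hat\e_2^2)+\sigma b\int h\,y\cdot\Im(\bar\e\nabla\e),
\end{align*}
where now $\hat\e=\chi(b\rho/2)\e$. The upper bound follows from \eqref{E:local}. For the lower bound, N5 gives $\sigma b\rho h\le\sqrt{2\sigma k}$, so the last term is at most $\sqrt\sigma\,\cG\le\frac{c_0}4\cG$ in absolute value. Since $k=1$ on the support of $\hat\e$, we have $\|\hat\e\|_{H^1}^2\le(1+Cb)\cG$. By \eqref{E:wein} and \eqref{E:Pi}, the potential term is at most $(1-\frac{c_0}2)\cG$, up to a quantity $\simeq0$. As $\cG+|\beta|^2\ge\cE$, the claim follows.

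\subsection*{Proof of BSO 1}
By \eqref{E:coer}, $\cJ=f(b)+O(b^\infty)\approx b^2$. Since $\cJ$ decreases, $b\lesssim b(0)\lesssim\alpha$. The bound on $r(t)$ follows from \eqref{E:drift}. Mass conservation reads
\begin{equation}\label{E:mass}
\frac{M[u_0]}{2\pi r(t)}=\|Q\|^2+\|\e\|_\mu^2+O(b^2).
\end{equation}
Comparing with $t=0$ gives $\|\e\|_\mu\lesssim\alpha$.

\subsection*{Proof of BSO 2}
Fix $s$. If $b_s(s)\le0$, let $s'=s$. Otherwise let $s'\ge0$ be the smallest time such that $b_s>0$ on $(s',s]$. Then $s'=0$ or $b_s(s')\le0$. By ID2 or by \eqref{E:virial}, $\cE\lesssim\Gamma^{1/5}$ at time $s'$. Now $b(s')\le b(s)$, so $\cJ-f(b)$ is no larger at $s$ than at $s'$. Apply \eqref{E:coer} at both times. Since $b^{-C}\Gamma^{1/5}$ is an increasing function of small $b$, we get $\cE\le b^{-C}\Gamma^{1/5}\le\frac12\Gamma^{1/10}$ at time $s$.

\subsection*{The gradient outside the core}
By \eqref{E:Lyap}, $(\cJ^{1/2})_s\le-c\cD$. Integrating and returning to the original variables,
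\begin{equation}\label{E:ext}
\int_0^{t_1}\|\nabla u(t)\|_{L^2(|x-x(t)|\ge(K+1)\lambda/b)}^2\,dt\lesssim\int\cD\,ds\lesssim\alpha .
\end{equation}

\section{Bootstrap Step 6. Control near the axis}\label{S:6}

For $d\in\{2,3\}$ let $p=2d/(d-1)$, so that $(4,p)$ is a Strichartz pair in $\R^d$. On a compact interval $I$ with left endpoint $t_0$, set
$$
\|w\|_S=\|\jD w\|_{L^\infty_tL^2\cap L^4_tL^p}.
$$
Since $H^1\subset W^{1/2,p}$, this norm is finite for $w\in C(I;H^1)$, and it depends continuously on the right endpoint.

\begin{lemma}\label{L:Str}
If $w\in C(I;H^1(\R^d))$ solves $iw_t+\Delta w=F_1+F_2$, then
$$
\|w\|_S\lesssim\|w(t_0)\|_{H^{1/2}}+\|w\|_{L^2_tH^1}+\|F_1\|_{L^2_tL^2}+\|\jD F_2\|_{L^{4/3}_tL^{p'}}.
$$
\end{lemma}

\begin{proof}
Let $w_N$, for dyadic $N\ge1$, be the inhomogeneous Littlewood--Paley pieces of $w$. Cut $I$ into consecutive intervals $I_1,I_2,\dots$ of length $1/N$, the last possibly shorter. For $l\ge2$, some $t'\in I_{l-1}$ satisfies $\|w_N(t')\|_{L^2}^2\le N\|w_N\|^2_{L^2(I_{l-1};L^2)}$. Apply the Strichartz estimate on $I_{l-1}\cup I_l$ starting from $t'$, and on $I_1$ starting from $t_0$. Square and sum in $l$. Since $4/3\le2\le4$, we obtain
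\begin{align*}
\|w_N\|^2_{L^\infty_tL^2\cap L^4_tL^p}\lesssim{}&\|w_N(t_0)\|_{L^2}^2+N\|w_N\|_{L^2_tL^2}^2\\
&+N^{-1}\|F_{1,N}\|_{L^2_tL^2}^2+\|F_{2,N}\|^2_{L^{4/3}_tL^{p'}}.
\end{align*}
Multiply by $N$ and sum, using the square function theorem and Minkowski's inequality.
\end{proof}

We first use the lemma with $d=2$, away from the axis. Products are estimated by the fractional Leibniz rule \cite{GO}.

\begin{lemma}\label{L:shell}
Let $\psi,\tilde\psi$ be smooth axial cutoffs with bounded derivatives, supported in $r\ge\frac1{16}$, with $\tilde\psi=1$ on the support of $\psi$. Let $I\subset[0,T)$. If $A=\|\tilde\psi u\|_{L^2(I;H^1)}$ is small enough, depending only on the cutoffs, then
$$
\|\psi u\|_{L^\infty_tH^{1/2}}+\|\psi u\|_{L^6_tL^6}\lesssim\|\psi u(t_0)\|_{H^{1/2}}+A .
$$
All these norms are taken over $\R^3$.
\end{lemma}

\begin{proof}
View $w=r^{1/2}\psi u$ and $q=\tilde\psi u$ as functions on $\R^2$. Then
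$$
iw_t+(\partial_r^2+\partial_z^2)w=F_1-|q|^2w,\qquad F_1=r^{1/2}\Big(2\nabla\psi\cdot\nabla u+u\Delta\psi-\frac{\psi u}{4r^2}\Big).
$$
The norms $\|F_1\|_{L^2_tL^2}$, $\|w\|_{L^2_tH^1}$ and $\|q\|_{L^2_tH^1}$ are $O(A)$. The mass is bounded, so $\|q\|^2_{L^4_tL^4}\lesssim A$. The Leibniz rule and the 2d Sobolev embeddings give
\begin{align*}
\|\jD(|q|^2w)\|_{L^{4/3}_tL^{4/3}}&\lesssim\|q\|_{L^4_tL^4}^2\|\jD w\|_{L^4_tL^4}+\|q\|_{L^4_tL^4}\|\jD q\|_{L^2_tL^4}\|w\|_{L^\infty_tL^4}\\
&\lesssim A\|w\|_S .
\end{align*}
By Lemma \ref{L:Str}, $\|w\|_S\lesssim\|w(t_0)\|_{H^{1/2}}+A$. The $L^6$ bound follows from the 2d inequality $\|w\|_{L^6}^6\lesssim\|w\|_{L^4}^4\|\nabla w\|_{L^2}^2$. Finally, multiplication by $r^{\pm1/2}\tilde\psi$ maps axial $H^\varsigma(\R^3)$ to $H^\varsigma(\R^2)$ and back for $\varsigma=0,1$. By interpolation it does so for $\varsigma=\frac12$.
\end{proof}

Now let $I=[0,t]$ with $t<t_1$. By \eqref{E:ext} and \eqref{E:drift}, the norm of $u$ in $L^2(I;H^1(r<\frac34))$ is $O(\alpha^{1/2})$. Apply Lemma \ref{L:shell} with cutoffs that depend only on $r$, are supported in $r\le\frac34$, and equal $1$ on $[\frac14,\frac12]$. With ID4, this gives
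$$
\|u\|_{L^6(I;L^6(1/4<r<1/2))}\lesssim\alpha^{1/2}.
$$
Let $\psi_1=\chi(4r)$ and $w=\psi_1u$. In $\R^3$,
$$
iw_t+\Delta w=F_1-|w|^2w,\qquad F_1=2\nabla\psi_1\cdot\nabla u+u\Delta\psi_1-(\psi_1-\psi_1^3)|u|^2u .
$$
The term $F_1$ is supported in $\frac14\le r\le\frac12$, so $\|F_1\|_{L^2_tL^2}\lesssim\alpha^{1/2}$. Since $W^{1/2,3}(\R^3)\subset L^6$,
$$
\|\jD(|w|^2w)\|_{L^{4/3}_tL^{3/2}}\lesssim\|w\|_{L^4_tL^6}^2\|\jD w\|_{L^4_tL^3}\lesssim\|w\|_S^3 .
$$
Lemma \ref{L:Str} with $d=3$ gives $\|w\|_S\lesssim\alpha^{1/2}+\|w\|_S^3$. By continuity in $t$,
\begin{equation}\label{E:axis}
\|\psi_1u\|_{L^\infty_tH^{1/2}}+\|\psi_1u\|_{L^4_tL^6}\lesssim\alpha^{1/2}\quad\text{on }[0,t_1).
\end{equation}
As $H^{1/2}\subset L^3$ and $\delta=\alpha^{1/4}$, this proves BSO 4. The bootstrap is closed, and $t_1=T$.

\section{The blow-up time and the log-log law}\label{S:rate}

From now on constants may depend on $u_0$. By \eqref{E:drift}, $T<\infty$, so $\lambda\approx\|\nabla u\|_{L^2}^{-1}\to0$. Since $|\lambda_s/\lambda|\le1$, we have $s\to\infty$. Also by \eqref{E:drift}, $x(t)$ converges, $r(T)\ge1-\delta$, and
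\begin{equation}\label{E:xT}
|x(T)-x(t)|\lesssim\lambda(t)/b(t).
\end{equation}

By \eqref{E:virial}, $(b^{C_1+2}e^{\pi/b})_s\le\pi$. For the opposite bound let $\hat b=f^{-1}(\cJ)=b+O(b^\infty)$. Then \eqref{E:Lyap} gives $\hat b_s\le-c\hat b^{C_1+1}e^{-\pi/\hat b}$, and so $(\hat b^{-C_1}e^{\pi/\hat b})_s\ge c$. Integrating both inequalities, we find $b\to0$ and $\pi/b=\log s+O(|\log b|)$. Therefore
$$
b\sim\frac\pi{\log s},\qquad|\log\lambda|\sim\int_0^sb\sim\frac{\pi s}{\log s},\qquad\gamma\sim s,
$$
where we used $\lambda_s/\lambda=-b+O(b^\infty)$ and $\gamma_s\to1$. Integrating the second identity in \eqref{E:lam} up to $T$ gives $\lambda^2\sim2b(T-t)$. Hence $|\log(T-t)|\sim2\pi s/\log s$ and $L(t)\sim\log s$. This proves statement (2).

Next,
\begin{equation}\label{E:utilde}
\tilde u=\frac{e^{i\gamma}}\lambda\Big(e^{i\beta\cdot y}\e+\big(e^{i\beta\cdot y}Q_b-Q_b^\eta\big)\Big).
\end{equation}
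By QP4 and BSO 2, $\lambda\|\nabla\tilde u\|_{L^2}\lesssim\Gamma^{1/20}$, whereas $\lambda\|\nabla u_{\mathrm{core}}\|_{L^2}\approx1$. Since $\Gamma=s^{-1+o(1)}=|\log(T-t)|^{-1+o(1)}$, the gradient bound in (1) holds for every $c<\frac1{20}$.

\section{Convergence and structure of the remainder}\label{S:rem}

Let $\psi$ be a smooth axial cutoff that vanishes near the circle $x=x(T)$ and equals $1$ outside a compact set. Split it into a piece supported in $r<\frac14$ and a piece supported in $r\ge\frac18$. The first is controlled by \eqref{E:axis}. Lemma \ref{L:shell} applies to the second on compact subintervals of $[t_0,T)$, because by \eqref{E:ext} the quantity $A$ tends to $0$ as $t_0\to T$. Thus, for $t_0$ near $T$,
$$
\psi u\in L^\infty_tH^{1/2}\cap L^3_tL^6\cap L^2_tH^1\quad\text{on }[t_0,T).
$$
The same holds for a larger cutoff, so $(i\partial_t+\Delta)(\psi u)\in L^1_tL^2$. By Duhamel's formula, $\psi u(t)$ converges in $L^2$. These limits define a function $u^*$ with $\|u^*\|_{L^2}^2\le M[u_0]$ and $\psi u^*\in H^{1/2}$. This proves (4). It also shows that $\tilde u(t)\to u^*$ weakly in $L^2$.

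For fixed $t$, let
$$
\ell(t)=\frac{\lambda(t)}{b(t)^4},\qquad\chi_t(x)=\chi\Big(\frac{|x-x(t)|}{\ell(t)}\Big).
$$
By \eqref{E:xT}, $|x(T)-x(t)|=o(\ell(t))$, so $\chi_t=1$ near the circle. By \eqref{E:local} and QP3,
$$
\int_{\R^3}\chi_t|u(t)|^2=2\pi r(T)\big(\|Q\|^2+\kappa b(t)^2\big)+o(b(t)^2).
$$
For $t<t'<T$, the local mass identity and \eqref{E:drift} give
$$
\Big|\int_{\R^3}\chi_t\big(|u(t')|^2-|u(t)|^2\big)\Big|\lesssim\frac1{\ell(t)}\int_t^{t'}\frac{dt''}{\lambda(t'')}\lesssim b(t)^3 .
$$
Now let $t'\to T$, using mass conservation and the convergence off the circle. With $m_0=M[u_0]-\|u^*\|_{L^2}^2$, we obtain
\begin{equation}\label{E:final}
m_0+\int_{\R^3}\chi_t|u^*|^2=2\pi r(T)\big(\|Q\|^2+\kappa b(t)^2\big)+o(b(t)^2).
\end{equation}

Letting $t\to T$ shows that $m_0=2\pi r(T)\|Q\|^2$. By \eqref{E:mass} and \eqref{E:utilde}, $\|\tilde u(t)\|_{L^2}^2\to M[u_0]-m_0=\|u^*\|_{L^2}^2$. The weak convergence is therefore strong, which completes (1).

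Subtract $m_0$ from \eqref{E:final}. Since $\log|\log\ell(t)|\sim\log s\sim\pi/b(t)$, we get
$$
\int\chi_t|u^*|^2\,dr\,dz\sim\kappa b(t)^2\sim\frac{\kappa\pi^2}{(\log|\log\ell(t)|)^2}.
$$
The function $\ell$ is continuous and tends to $0$. For small $R$ we can thus choose $t_\pm$ with $\ell(t_-)=R/4$ and $\ell(t_+)=2R$. Then $\chi_{t_-}\le\mathbf 1_{|x-x(T)|\le R}\le\chi_{t_+}$, and the asymptotic formula in (3) follows. If $u^*$ belonged to $L^p$ for some $p>2$, H\"older's inequality would bound the integral in (3) by $CR^{2-4/p}$, contradicting that formula. Theorem \ref{T:main} is proved.

\end{document}
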